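\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\hX}{\hat{X}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\KL}{\mathrm{KL}}
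\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\peel}{\mathcal{A}_{\mathrm{peel}}}
\newcommand{\AT}{\textsf{AboveThreshold}}

\title{Online Private Coresets and Consistent Clustering\\ with Nearly Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider differentially private (DP) $k$-means and $k$-median on a stream of $n$ points in $\R^d$. Cohen et al.\ (2026) turn such a stream into a private, append-only stream that is a constant-factor \emph{semi}-coreset at all times, with additive error $\tO(k^{2.5}\sqrt d/\eps)$ on inputs fixed in advance. We construct a private append-only stream that is a \emph{true} coreset, has the nearly optimal additive error $\tO(k\sqrt d/\eps)$, and is accurate against \emph{adaptive} adversaries. A constant multiplicative factor takes time $\tO(nd)$ plus a polynomial in $k,d,\log n$. With unbounded computation the factor can be $1+o(1)$, which to our knowledge is new even offline. Assuming local pseudorandom generators, no polynomial-time algorithm attains factor $1+o(1)$ with additive error polynomial in $k,d,\log n$. Both constructions yield DP online clustering with $k\cdot\polylog(n)$ center changes.
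\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS} limits what the output of a computation reveals about any one of its inputs. We study it for \emph{$(k,p)$-clustering}, which asks for $k$ centers $C$ minimizing $\cost_X(C)=\sum_{x\in X}\dist(x,C)^p$. Here $p\ge1$ is a constant; $p=1$ is $k$-median and $p=2$ is $k$-means. The points lie in a Euclidean ball of diameter one and arrive one at a time, and a solution is due after every arrival.

\paragraph{DP Clustering.}
Even offline, a constant approximation ratio forces additive error $\tilde\Omega(k\sqrt d)$ under approximate-DP with small $\delta$~\cite{PTU} and $\Omega(kd/\eps)$ under pure-DP~\cite{NCX}, once $d$ exceeds a large multiple of $\log k$. The first online algorithms~\cite{EMZ,DHS} lost polynomial factors in $k$ or $d$. Andersson, Aryanfard, Chaturvedi and Henzinger~\cite{AACH} recently matched the offline error, even when points may be deleted. Their algorithm releases centers and is accurate on streams fixed in advance. Its ratio for $k$-means is about $5$ even with an exact offline solver.

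\paragraph{Consistency and Coresets.}
An online algorithm is \emph{$m$-consistent} if it opens at most $m$ centers in total~\cite{LV}. Without privacy, $m=k\cdot\polylog(n)$ is achievable and nearly optimal~\cite{LV,FLNS,CJWZ}. Cohen et al.~\cite{CDG} obtained the first private consistent algorithm. They publish a synthetic stream, from which nothing is ever retracted, and run a non-private algorithm on it. Their stream is a \emph{semi-coreset}: it preserves costs up to a constant factor and an additive $\tO(k^{2.5}\sqrt d/\eps)$, except that it may underestimate them by a multiple of the optimum. It therefore suffices for finding a good solution, but need not approximate that solution's cost.

Among their open questions are whether the dependence on $k$ can be made optimal, whether the stream can be a true coreset, whether the factor can be $1+o(1)$, whether accuracy can hold for adaptively chosen inputs, and whether the running time can be reduced. The first was answered in~\cite{AACH} for the task of releasing centers. For adaptive inputs, the non-private Meyerson sketch that underlies~\cite{CDG} has since been analyzed in~\cite{CGMS}.

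\subsection{Our Contributions}

We answer these five questions. For clustering we obtain the following; see Table~\ref{tab} for a comparison.

\begin{theorem}[Informal version of Corollary~\ref{cor:main}]
There is a $(k\cdot\polylog(n))$-consistent $(\eps,\delta)$-DP online $(k,p)$-clustering algorithm that has constant ratio and additive error $\tO(k\sqrt d/\eps)$ against adaptive adversaries. It takes time $\tO(nd)+\tO(kd/\eps)^{O(1)}$ and space $\tO(kd/\eps)^{O(1)}$. With unbounded computation, the ratio can be $1+o(1)$.
\end{theorem}

\begin{table}[t]
\centering\small
\caption{Online $(\eps,\delta)$-DP $k$-means for constant $\eps$ and $\xi$, ignoring logarithmic factors. Here $w$ is the ratio of a non-private offline solver, and the last column refers to accuracy. A dash means that the main theorem makes no such claim. Unlike the others, the algorithms of \cite{DHS,AACH} also allow deletions.}
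\label{tab}
\begin{tabular}{lccccc}
\toprule
Algorithm & Ratio & Additive & Time & Consistency & Adaptive\\
\midrule
\cite{DHS} & $(1+\xi)w$ & $k^{O_\xi(1)}\sqrt d$ & $n^{O(\log k)}d^{O(1)}$ & --- & ---\\
\cite{EMZ} & $O(1)$ & $k^{2.5}d^{3.51}$ & $n(kd)^{O(1)}$ & --- & ---\\
\cite{CDG} & $O(1)$ & $k^{2.5}\sqrt d$ & $ndk^2+(kd)^{O(1)}$ & $k$ & ---\\
\cite{AACH} & $(1+\xi)(4w+1)$ & $k\sqrt d$ & $n(kd)^{O(1)}$ & --- & ---\\
Corollary~\ref{cor:main}(a) & $O(1)$ & $k\sqrt d$ & $nd+(kd)^{O(1)}$ & $k$ & yes\\
Corollary~\ref{cor:main}(b) & $1+\xi$ & $k\sqrt d$ & --- & $k$ & yes\\
\bottomrule
\end{tabular}
\end{table}

This follows from our main result, which concerns the synthetic stream.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
There is an $(\eps,\delta)$-DP algorithm that, against adaptive adversaries, outputs an append-only stream whose every prefix is a true $(1+\xi)$-coreset of the corresponding input prefix, with additive error $\xi^{-O(1)}\tO(k\sqrt d/\eps)$. With a constant factor in place of $1+\xi$, this is possible within the time and space above.
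\end{theorem}

Taking $\xi=1/\log n$ gives factor $1+o(1)$. Under pure-DP, $\sqrt d$ becomes $d$. In both cases the dependence on $k$ and $d$ is optimal up to logarithmic factors. The best earlier error that we know for a private $(1+\xi)$-coreset is $\tO_\xi(kd/\eps)$, obtained offline and in exponential time~\cite{FFKN} (see~\cite{GGK} for this form of the bound).

One would like factor $1+o(1)$ and polynomial time together. Under a standard cryptographic assumption this is impossible.

\begin{theorem}[Informal version of Theorem~\ref{thm:hard}]
Assume local pseudorandom generators with polynomial stretch. For every $c$ there is a constant $\xi>0$ such that no polynomial-time DP algorithm, even offline, computes a $(1+\xi)$-coreset with additive error $(kd\log n)^c$.
\end{theorem}

Ghazi et al.~\cite{GGK} proved hardness for Euclidean $k$-means with $\xi=\Theta(1/d^2)$, from the weaker assumption that one-way functions exist.

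\subsection{Technical Overview}

\paragraph{Peeling.}
If we publish a private coreset for each batch of the input, the additive errors add up. Instead, given $2B$ points with $B=\tO(k\sqrt d/\eps)$, we privately choose a region containing all but $B$ of them and publish an essentially \emph{multiplicative} coreset of the points in that region. The remaining points move up a merge-and-reduce tree~\cite{HM}. Multiplicative guarantees are preserved under unions, so the additive error comes from the $O(B\log n)$ points still in the tree. Each call uses fresh randomness on a batch that is already fixed, so adaptivity does not help the adversary. For speed we put online sensitivity sampling~\cite{BHM,CWZ} in front of the tree, computing the sensitivities from the public output.

To find the region, we improve the dense ball algorithm of~\cite{CDG} and split the batch into rings by distance to its output. A large ring of radius $r$ costs $\Omega(r^p)$ per point under \emph{every} solution, so an additive error $\xi r^p$ per point is a relative error $O(\xi)$. Rings go back to Chen~\cite{Chen}, and Epasto et al.~\cite{EMZ} used them to charge additive error to the optimum.

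\paragraph{Factor $1+\xi$ from $k\sqrt d$ Points.}
Within a ring we follow the iterative approach to private synthetic data~\cite{HR,GRU}: find a query on which the current hypothesis is wrong, correct it, and repeat. The generic version needs about $d$ rounds, and about $kd$ points to find each query. We reduce the number of rounds to $O_\xi(\log k)$ by measuring entropy after Gaussian smoothing. We find a query with about $k\sqrt d$ points by selecting a low-dimensional image of it and then recovering it through a convex regression.

\paragraph{Hardness.}
As in~\cite{UV,GGK}, we show that accurate private synthetic data would be a forgery. From a local generator we build authenticated records with a constant number of fields, so that validity can be tested by clustering costs at constant precision.

\section{Preliminaries}

Let $\cB(x,r)$ be the closed Euclidean ball and $U=\cB(0,1/2)\subseteq\R^d$. We assume $k\le n$, $n\ge2$, $\eps,\gamma\in(0,1)$, $\delta\in[0,1/2)$, and that $\xi>0$ is below a sufficiently small constant. Set
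\[
d_*=\begin{cases}\sqrt d&\text{if }\delta>0,\\ d&\text{if }\delta=0,\end{cases}
\qquad L=\log\frac{nd}{\eps\delta\gamma\xi},\qquad \Lambda=\frac{kdL}{\eps\xi},
\]
where $\delta$ is omitted from $L$ if it is zero. The notation $\tO$ hides $L^{O(1)}$, and constants may depend on $p$. An event holds \emph{w.h.p.} if it fails with probability at most $e^{-cL}$, where $c$ can be made any constant by adjusting the hidden constants. We take union bounds over $e^{O(L)}$ such events without comment. As in~\cite{CDG}, a coordinate occupies one word and arithmetic takes unit time.

\subsection{Online Clustering and Coresets}

A \emph{solution} is a nonempty multiset of at most $k$ points of $U$, and $\opt_X$ is the least cost of a solution on the multiset $X$. We often use $(a+b)^p\le2^{p-1}(a^p+b^p)$ and $(a+b)^p\le(1+\xi)a^p+O(\xi^{1-p})b^p$ for $a,b\ge0$. Local search~\cite{GT} finds a solution of cost $O(\opt_X)+1$ deterministically in polynomial time, also when multiplicities are given in binary.

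\begin{definition}[Semi-Coreset~\cite{EMZ} and Coreset]
A multiset $Y$ of points of $U$ is a \emph{$(\kappa,\eta,\beta)$-semi-coreset} of $X$ if every solution $C$ satisfies
\[
\kappa^{-1}\cost_X(C)-\eta\cdot\opt_X-\beta\le\cost_Y(C)\le\kappa\cdot\cost_X(C)+\beta .
\]
It is a \emph{$(\kappa,\beta)$-coreset} if this holds with $\eta=0$.
\end{definition}

By continuity, requiring exactly $k$ distinct centers gives the same notion. An input stream consists of $x_1,\dots,x_n\in U\cup\{\perp\}$, and $X_{\le t}$ is the multiset of points other than $\perp$ up to time $t$. At each step the algorithm outputs a multiset, written as (point, multiplicity) pairs, and $\tX_{\le t}$ is the union of the first $t$ outputs. The output is a \emph{$(\kappa,\beta)$-coreset stream} if $\tX_{\le t}$ is a $(\kappa,\beta)$-coreset of $X_{\le t}$ for all $t$.

A sequence $C_1,\dots,C_n$ of solutions of size $k$ is an \emph{$(\alpha,\beta)$-approximation} if $\cost_{X_{\le t}}(C_t)\le\alpha\cdot\opt_{X_{\le t}}+\beta$ for all $t$. It is \emph{$m$-consistent} if $\sum_t|C_t\setminus C_{t-1}|\le m$, where $C_0=\emptyset$. Only the changes to $C_t$ are written out.

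\subsection{DP and Adaptive Adversaries}

Distributions $P,Q$ are \emph{$(\eps,\delta)$-close} if $P(E)\le e^\eps Q(E)+\delta$ and $Q(E)\le e^\eps P(E)+\delta$ for all events $E$. An offline algorithm is $(\eps,\delta)$-DP if adding one input point yields $(\eps,\delta)$-close outputs. An \emph{adaptive adversary} chooses $x_t$ after seeing the earlier outputs. For privacy, it names one challenge step, at which the algorithm receives the chosen point in one world and $\perp$ in the other. An online algorithm is $(\eps,\delta)$-DP if, for every such adversary, its views in the two worlds are $(\eps,\delta)$-close.

Besides composition and post-processing, we use the following standard tools; see~\cite{DR} for the first three.
\begin{itemize}
\item A vector in $\R^d$ of $\ell_2$-sensitivity $\Delta$ can be released with error $\tO(d_*\Delta/\eps)$ w.h.p.
\item Given $K$ candidates with scores of sensitivity $\Delta$, the $\eps$-DP exponential mechanism w.h.p.\ picks one within $O(\Delta(\log K+L)/\eps)$ of the best.
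\item \AT{} reads up to $n$ adaptively chosen counts of sensitivity one and halts when one appears to exceed a given threshold. It is $\eps$-DP, and w.h.p.\ all its comparisons are correct up to $O(L/\eps)$.
\item If $P,Q$ are $(\eps,\delta)$-close, each can be changed by at most $\delta$ in total variation so that they become $(\eps,0)$-close~\cite{KOV}.
\end{itemize}
We also note that if $\|v_x\|\le1$ for all $x$, then $\sum_{x\in S}v_x/\max\{|S|,m\}$ has sensitivity at most $2/m$.

\section{Private Coreset Construction}\label{sec:main}

\begin{theorem}[DP Online Coreset]\label{thm:main}
There are $(\eps,\delta)$-DP online algorithms with the following guarantees, each holding with probability $1-\gamma$ against every adaptive adversary.
\begin{itemize}
\item[(a)] The output is an $(O(1),\tO(kd_*/\eps))$-coreset stream of $\Lambda^{O(1)}$ pairs. The total time is $\tO(nd)+\Lambda^{O(1)}$ and the space is $\Lambda^{O(1)}$. Here $\xi$ is a constant.
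\item[(b)] The output is a $(1+\xi,\xi^{-O(1)}\tO(kd_*/\eps))$-coreset stream of $\Lambda^{O(1)}$ pairs. No bound on computation is claimed.
\end{itemize}
\end{theorem}

Both parts reduce to the following offline problem.

\begin{definition}[Peeling]
A \emph{$(\kappa,B)$-peeling algorithm} maps a multiset $S$ to a region $G\subseteq U$ and a multiset $Y$. Whenever $|S|\le2B$, w.h.p.\ we have $|S\setminus G|\le B$ and $|Y|\le2|S\cap G|$, and $Y$ is a $(\kappa,|S\cap G|/n^2)$-coreset of $S\cap G$.
\end{definition}

\begin{lemma}[DP Peeling]\label{lem:peel}
There are $(\kappa,B)$-peeling algorithms whose output $(G,Y)$ is $(\eps,\delta)$-DP on inputs of every size, with
\begin{itemize}
\item[(a)] $\kappa=O(1)$ and $B=\tO(kd_*/\eps)$, where the algorithm and a membership test for $G$ take time $\Lambda^{O(1)}$ when $|S|\le2B$;
\item[(b)] $\kappa=1+O(\xi)$ and $B=\xi^{-O(1)}\tO(kd_*/\eps)$.
\end{itemize}
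In both cases $B$ can be taken to exceed any constant multiple of $L/\eps$.
\end{lemma}

We derive the theorem in \S\ref{sec:online} and prove the lemma in \S\ref{sec:rings}--\ref{sec:fine}.

\subsection{From Peeling to an Online Coreset}\label{sec:online}

Define the \emph{importance} (usually called sensitivity) of $x\in U$ relative to a multiset $Y$ by
\[
\sigma_Y(x)=\sup_C\frac{\dist(x,C)^p}{\cost_Y(C)+1}.
\]
The next lemma is proved in Appendix~\ref{app:sens}.

\begin{lemma}\label{lem:sens}
(i) Every stream satisfies $\sum_{t:x_t\ne\perp}\sigma_{X_{\le t}}(x_t)=O(k\log^2n)$.
(ii) Given $Y$ as a list of pairs, with $|Y|\le2n^2$, one can build deterministically in polynomial time a data structure that maps any $x\in U$, in time $\tO(d)$, to a value $\hat\sigma_Y(x)$ with $\sigma_Y(x)\le\hat\sigma_Y(x)\le O(d^{3p/2})\,\sigma_Y(x)$.
\end{lemma}

Let $\peel$ be an algorithm from Lemma~\ref{lem:peel} with privacy parameters $\eps/(2\log_2n)$ and $\delta/(4\log_2n)$. Let $M$ be a sufficiently large multiple of $(kd+B)L^2/\xi^2$, and let $\cW$ be the set of powers of two in $[1,n]$. Algorithm~\ref{alg} keeps one tree for each weight in $\cW$.

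\begin{algorithm}[t]
\small
\caption{Private Coreset Stream}\label{alg}
\begin{algorithmic}[1]
\STATE For each $w\in\cW$, create an empty buffer $S^w$ and vacant slots $S^w_0,S^w_1,\dots$
\STATE Start \AT{} with privacy parameter $\eps/2$ and threshold $B/2$
\FOR{$t=1,\dots,n$}
\IF{$x_t\ne\perp$}
\STATE $w_t\gets$ the largest $w\in\cW$ with $wM\hat\sigma_{\tX_{\le t-1}}(x_t)\le1$, or $1$ if there is none
\STATE Draw $Z_t\sim\mathrm{Ber}(1/w_t)$; if $Z_t=1$, add $x_t$ to $S^{w_t}$
\ENDIF
\STATE Feed $\sum_w|S^w|$ to \AT
\IF{it halts}
\FOR{$w\in\cW$}
\STATE $S\gets S^w$; \ $S^w\gets\emptyset$; \ $h\gets0$
\WHILE{slot $S^w_h$ is occupied}
\STATE $S\gets S\cup S^w_h$, and vacate the slot
\STATE $(G,Y)\gets\peel(S)$, and output $w$ copies of $Y$
\STATE $S\gets S\setminus G$; \ $h\gets h+1$
\ENDWHILE
\STATE Store $S$ in slot $S^w_h$, which becomes occupied even if $S=\emptyset$
\ENDFOR
\STATE Rebuild $\hat\sigma$ for $\tX_{\le t}$ and restart \AT
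\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Privacy.} Let the \emph{transcript} consist of all answers of \AT{} and all pairs $(G,Y)$. It determines the output. By averaging, we may fix the adversary's coins and uniform numbers $u_t\in[0,1]$ with $Z_t=\mathbf 1[u_t\le1/w_t]$. A prefix of the transcript then determines the submitted points and the schedule of calls. Given this prefix, the weight of a point, whether it is sampled, and which calls it survives do not depend on the other points. Hence, along any fixed transcript, the two worlds differ only in the presence of the challenge point. It affects at most one run of \AT{} and at most $\log_2n$ calls to $\peel$.

At each call whose inputs differ, replace the two output distributions by an $(\eps/(2\log_2n),0)$-close pair. This changes the law of the transcript in each world by at most $\delta/4$ in total variation. The likelihood ratio of a transcript is a product with one factor per run of \AT{} and one per call, so it now lies in $[e^{-\eps},e^\eps]$. Since $(1+e^\eps)\delta/4\le\delta$, the algorithm is $(\eps,\delta)$-DP.

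\medskip\noindent\textbf{Accuracy.} Every subroutine uses fresh coins. So w.h.p.\ all runs of \AT{} are accurate within $B/4$, and all calls to $\peel$ on at most $2B$ points succeed. On this event, by induction, every buffer and slot holds at most $B$ points.

Let $\hX_{\le t}$ contain each sampled $x_i$, $i\le t$, with multiplicity $w_i$. Then $|\hX_{\le t}|\le n^2$ and $|\tX_{\le t}|\le2n^2$. Let $P_t$ be the part of $\hX_{\le t}$ still in buffers or slots. Summing the peeling guarantees shows that
\begin{equation}\label{eq:sum}
\tX_{\le t}\text{ is a $(\kappa,1)$-coreset of }\hX_{\le t}\setminus P_t .
\end{equation}
Write $F_t(C)=\cost_{X_{\le t}}(C)+1$. We claim that w.h.p., for all $t$ and $C$,
\begin{equation}\label{eq:sample}
|\cost_{\hX_{\le t}}(C)-\cost_{X_{\le t}}(C)|\le\xi F_t(C).
\end{equation}
If \eqref{eq:sum} and \eqref{eq:sample} hold at time $t-1$, then $\cost_{\tX_{\le t-1}}(C)+1\le c_1F_{t-1}(C)$ for a constant $c_1$. The choice of $w_t$ then gives
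\begin{equation}\label{eq:small}
w_t=1\qquad\text{or}\qquad w_t\,\dist(x_t,C)^p\le c_1F_{t-1}(C)/M\quad\text{for all }C.
\end{equation}

Fix $C$ and a power of two $V\in[1,2n+2]$. Let $D_t=(w_tZ_t-1)\dist(x_t,C)^p$ if $x_t\ne\perp$, $F_t(C)\le V$ and $w_t\dist(x_t,C)^p\le c_1V/M$, and let $D_t=0$ otherwise. These conditions are decided before $Z_t$ is drawn, so the $D_t$ are martingale differences for every adaptive adversary. They are bounded by $c_1V/M$, and their conditional variances sum to at most $c_1V^2/M$. By Freedman's inequality, all partial sums are at most $\xi V/4$ in absolute value, except with probability $2e^{-\Omega(\xi^2M)}$. Take a union bound over $V$ and over the $e^{O(kdL)}$ solutions in a $\xi/(8pn^2)$-net of $U$.

Now \eqref{eq:sample} follows by induction on $t$. For $C$ in the net choose $V\in[F_t(C),2F_t(C))$. By \eqref{eq:small}, no nonzero term has been suppressed up to time $t$, so the error is at most $\xi F_t(C)/2$. Rounding an arbitrary solution to the net changes each of the two costs by at most $\xi/8$.

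By \eqref{eq:small}, the $O(B\log^2n)$ stored points of weight greater than one contribute at most $\xi F_t(C)$ to $\cost_{P_t}(C)$. Those of weight one contribute $O(B\log n)$. With \eqref{eq:sum} and \eqref{eq:sample}, the output is a $((1+O(\xi))\kappa,O(B\log n))$-coreset stream. For part (b), rescale $\xi$ by a constant.

\medskip\noindent\textbf{Efficiency.} The coreset guarantee gives $F_t(C)\le O(B\log n)(\cost_{\tX_{\le t-1}}(C)+1)$, and so $\sigma_{\tX_{\le t-1}}(x_t)\le O(B\log n)\,\sigma_{X_{\le t}}(x_t)$. Also $1/w_t\le2M\hat\sigma_{\tX_{\le t-1}}(x_t)+2/n$. Lemma~\ref{lem:sens} therefore yields $\sum_t1/w_t\le\Lambda^{O(1)}$. Since $\exp(\sum_{i\le t}(Z_i-2/w_i))$ is a supermartingale, w.h.p.\ only $\Lambda^{O(1)}$ points are sampled. Each halt consumes at least one of them, so there are $\Lambda^{O(1)}$ calls, rebuilds and output pairs. All other work takes time $\tO(d)$ per step.
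\end{proof}

\subsection{From Dense Ball to Peeling}\label{sec:rings}

We need a version of the dense ball algorithm of~\cite{CDG} whose threshold does not grow polynomially with the input size. It is proved in Appendix~\ref{app:dense}.

\begin{lemma}[DP Dense Ball]\label{lem:dense}
Let $N,1/r_{\min}\le e^{O(L)}$. For some $\tau_0=\tO(d_*/\eps)$ and every $\tau\in[\tau_0,N]$ there is an $(\eps,\delta)$-DP algorithm that maps a multiset $S$ to a nonempty set $A\subseteq U$. If $|S|\le N$, it takes time $(NdL)^{O(1)}$, and w.h.p.\ $|A|=O(L^2N/\tau)$ and $\dist(x,A)\le14r$ for all $x\in S$ and all powers of two $r\in[r_{\min},1]$ with $|S\cap\cB(x,r)|\ge\tau$.
\end{lemma}

With sufficiently large constants, set
\[
J=\lceil\log_2(8pn^2)\rceil,\quad g=\Theta\Big(\frac{L}{\eps\xi^2}\Big),\quad\tau=\tau_0+\Theta(L^3g),\quad m_0\ge5k\tau,\quad B=8(J+1)m_0.
\]
In part (a) we take $m_0=5k\tau$; for part (b) we fix $m_0$ in \S\ref{sec:fine}. The peeling algorithm has three steps, each with a third of the privacy budget.
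\begin{enumerate}
\item Compute \emph{anchors} $A$ by Lemma~\ref{lem:dense}, with $N=2B$ and $r_{\min}=2^{-J-5}$. For $0\le j<J$, \emph{ring} $j$ is $\{x\in U:2^{-j-1}<\dist(x,A)\le2^{-j}\}$, and ring $J$ is the rest of $U$. Split each ring into \emph{cells} by nearest anchor, breaking ties in a fixed order.
\item Release the number of input points in each cell, with rounded Laplace noise. Discard the cells with noisy count below $g$. Then discard every ring whose remaining noisy counts total less than $2m_0$. Let $G$ be the union of the cells that are kept.
\item For each kept ring $j$, let $R_j$ be its part of $S\cap G$. Produce a multiset $Y_j$ whose size is the total noisy count of its kept cells, as described below. Output $G$ and $Y=\bigcup_jY_j$.
\end{enumerate}
A point lies in one cell and one ring. So the algorithm is $(\eps,\delta)$-DP provided that each $Y_j$ is produced privately from $R_j$.

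W.h.p.\ every noise term is at most $\xi g/2$. Then each kept count is accurate within a factor $1\pm\xi$, so $|Y|\le2|S\cap G|$, and $|R_j|\ge m_0$ for each kept ring. Moreover,
\[
|S\setminus G|\le(J+1)(2g|A|+4m_0)\le O(L^3gB/\tau)+B/2\le B.
\]
For ring $J$ we output each cell's anchor with its noisy count. Moving a point by $2^{-J}$ changes its cost by at most $p2^{-J}\le1/(8n^2)$, so $Y_J$ is a $(1+O(\xi),|R_J|/n^2)$-coreset of $R_J$.

Now fix a kept ring $j<J$, and write $R=R_j$ and $r=2^{-j}$. Then
\begin{equation}\label{eq:sparse}
\text{every ball of radius $r/64$ contains fewer than $\tau$ points of $R$.}
\end{equation}
Otherwise some $x\in R$ has $\tau$ input points within distance $r/32$, and then $\dist(x,A)\le14r/32<r/2$. Since $|R|\ge2k\tau$, it follows that
\begin{equation}\label{eq:spread}
\cost_R(C)=\Omega(|R|r^p)\qquad\text{for every solution }C.
\end{equation}
To prove Lemma~\ref{lem:peel}, it remains to make $Y_j$ a $(\kappa,0)$-coreset of $R$.

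\subsection{A Constant Factor in Polynomial Time}\label{sec:coarse}

For a kept cell with anchor $a$ and noisy count $\hat n$, output $\hat n$ independent uniform points of $\cB((1-r)a,r/2)$. This ball lies in $U\cap\cB(a,r)$. The step is post-processing and takes polynomial time.

We first show that $Y_j$ also satisfies \eqref{eq:spread}. Fix $z\in U$. Only cells whose anchor is within $2r$ of $z$ can place a point in $\cB(z,r/770)$. Their input points lie in $\cB(z,3r)$, which is covered by $385^d$ balls of radius $r/64$. By \eqref{eq:sparse}, these cells produce at most $2\cdot385^d\tau$ points. By comparing volumes, each lands in $\cB(z,r/770)$ with probability at most $385^{-d}$, so at most $2\tau$ do so in expectation.

Condition on each output point in turn and apply a Chernoff bound. W.h.p.\ no output point has more than $4\tau$ others within distance $r/770$. Then every ball of radius $r/1540$ contains at most $5\tau$ points of $Y_j$. As $|Y_j|\ge10k\tau$, we get $\cost_{Y_j}(C)=\Omega(|R|r^p)$ for all $C$.

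An input point and an output point of the same cell are within distance $2r$, and the two counts agree within a factor of two. Averaging the triangle inequality over these pairs gives
\[
\cost_{Y_j}(C)=O(\cost_R(C)+|R|r^p),\qquad\cost_R(C)=O(\cost_{Y_j}(C)+|R|r^p).
\]
The two lower bounds absorb the terms $|R|r^p$. This proves Lemma~\ref{lem:peel}(a).\qed

\subsection{\texorpdfstring{Factor $1+\xi$}{Factor 1+xi}}\label{sec:fine}

The main ingredient is private synthetic data for maxima of $k$ linear functions. We write $\nu f$ for the expectation of $f$ under $\nu$.

\begin{lemma}[DP Synthetic Data]\label{lem:synth}
Let $\bB$ be the unit ball of $\R^D$ and $\omega\in(0,1/2)$, with $D,1/\omega\le e^{O(L)}$. Fix a finite set $V$, a map $\phi:V\to\bB$, a $1$-Lipschitz $\psi:\R\to[0,1]$, and a polytope $\cK$ of distributions on $V$. For $u\in\bB^k$ let
\[
f_u(x)=\psi\big(\max_{i\le k}\langle u_i,\phi(x)\rangle\big).
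\]
Define $D_*$ as $d_*$ with $D$ in place of $d$. For some $m_0=\omega^{-O(1)}\tO(kD_*/\eps)$ there is an $(\eps,\delta)$-DP algorithm with the following guarantee. If its input $R$ has at least $m_0$ points and empirical distribution $\mu\in\cK$, then w.h.p.\ it outputs $\nu\in\cK$ with $\sup_u|\mu f_u-\nu f_u|=O(\omega)$. The same bound holds w.h.p.\ if $\nu$ is replaced by the empirical distribution of $m\ge m_0$ independent samples from $\nu$.
\end{lemma}

\begin{proof}
On arbitrary inputs we read $\mu f$ as $\sum_{x\in R}f(x)/\max\{|R|,m_0\}$, which has sensitivity $O(1/m_0)$ for bounded $f$. The algorithm invokes $\tO(\omega^{-4})$ private subroutines and splits the budget evenly. Let $(\eps',\delta')$ be the share of each.

\medskip\noindent\textbf{Finding a bad query.} For a public distribution $\nu$, let $\gap(u)=|\mu f_u-\nu f_u|$, and let $u^*$ maximize it. We privately find $\hat u$ with $\gap(\hat u)\ge\gap(u^*)-O(\omega)$, with probability at least $1/2$. If $\delta=0$, the exponential mechanism on a product of $\omega$-nets of $\bB$ does this, since there are $e^{\tO(kD)}$ candidates. So assume $\delta>0$.

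Draw a Johnson--Lindenstrauss matrix $\Pi$ with $h=O(\omega^{-2}\log(k/\omega))$ rows. It preserves the inner product of any two fixed vectors of $\bB$ up to $\omega$, except with probability $\omega/(100k)$. (Such projections are also used for privately learning with a margin; see~\cite{BMS}.) Let $\cN$ be an $\omega$-net of the ball of radius $2$ in $\R^h$. For $v\in\cN^k$ define
\begin{gather*}
\ell_x(u,v)=\max_i\big|\langle u_i,\phi(x)\rangle-[\langle v_i,\Pi\phi(x)\rangle]\big|,\qquad E(u,v)=\mu\ell(u,v)+\nu\ell(u,v),\\
\score(v)=\max_{u\in\bB^k}\big(\gap(u)-2E(u,v)\big),
\end{gather*}
where $[\cdot]$ clips to $[-1,1]$ and the expectations are over $x$. Note that $0\le\ell_x\le2$.

By Markov's inequality, the following holds with probability $0.9$. All $\|\Pi u_i^*\|$ are at most $2$, and outside a set of $(\mu+\nu)$-measure $O(\omega)$, we have $\|\Pi\phi(x)\|\le2$ and all $k$ products $\langle u_i^*,\phi(x)\rangle$ are preserved. Rounding each $\Pi u_i^*$ to $\cN$ then gives $v^*$ with $E(u^*,v^*)=O(\omega)$. The score has sensitivity $O(1/m_0)$, and $\log|\cN^k|=\tO(k/\omega^2)$. Hence the exponential mechanism finds $v$ with
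\[
\score(v)\ge\gap(u^*)-O(\omega).
\]

Next we minimize $E(\cdot,v)$ over $\bB^k$ by noisy projected subgradient descent~\cite{BST}. The function is convex, and the domain has diameter $2\sqrt k$. Each $\ell_x$ has a subgradient that equals $\pm\phi(x)$ or $0$ in one block and vanishes elsewhere. So $E(\cdot,v)$ has subgradients of norm at most $2$ and sensitivity $O(1/m_0)$. For $I$ steps, Gaussian noise of variance $s^2=\tO(I/(\eps'm_0)^2)$ per coordinate gives $(\eps',\delta')$-DP in total. By the usual bound for stochastic subgradient descent, the average iterate $\hat u$ has expected excess value
\[
O\Big(\sqrt{k\,(4+kDs^2)/I}\Big)=O\big(\sqrt{k/I}\big)+\tO\Big(\frac{k\sqrt D}{\eps'm_0}\Big)=O(\omega)
\qquad\text{for }I=\lceil k/\omega^2\rceil.
\]
Thus the excess is $O(\omega)$ with probability $0.9$. Let $u$ attain $\score(v)$. Since $|f_u(x)-f_{\hat u}(x)|\le\ell_x(u,v)+\ell_x(\hat u,v)$,
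\[
\gap(\hat u)\ge\gap(u)-E(u,v)-E(\hat u,v)\ge\score(v)-O(\omega)\ge\gap(u^*)-O(\omega).
\]

\medskip\noindent\textbf{The iteration.} Let $\varsigma=\omega/\sqrt{2\ln(2k)}$. For a distribution $\nu$ on $V$, let $\bar\nu$ be the law of $\phi(x)+\zeta$, where $x\sim\nu$ and $\zeta\sim N(0,\varsigma^2I_D)$ are independent. Put
\[
\Phi(\nu)=\KL\big(\bar\nu\,\|\,N(0,\varsigma^2I_D)\big).
\]
By convexity of relative entropy, $0\le\Phi\le1/(2\varsigma^2)$.

In each round, let $\nu$ minimize $\Phi$ over the current polytope $\cK$. Run the search above $O(L)$ times, and for each result $u$ release a noisy value $y_u$ of $\mu f_u$. W.h.p.\ all these values are accurate within $\omega$ and at least one search succeeds. If $|y_u-\nu f_u|\le4\omega$ for all results, output $\nu$; in this case $\sup_u\gap(u)=O(\omega)$. Otherwise pick a violating $u$ and intersect $\cK$ with $\{\nu':|\nu'f_u-y_u|\le\omega\}$. The new polytope still contains $\mu$.

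The next minimizer $\nu'$ satisfies $|\nu'f_u-\nu f_u|>3\omega$. Let $F(z)=\psi(\max_i\langle u_i,z\rangle)$. Since $\mathbb E\max_i|\langle u_i,\zeta\rangle|\le\omega$, we have $|\bar\nu F-\nu f_u|\le\omega$, and likewise for $\nu'$. As $F$ takes values in $[0,1]$, the total variation distance between $\bar\nu$ and $\bar\nu'$ is at least $\omega$. Now $\bar\nu$ minimizes relative entropy over a convex set containing $\bar\nu'$. The Pythagorean inequality~\cite{Csi} and Pinsker's inequality give
\[
\Phi(\nu')\ge\Phi(\nu)+\KL(\bar\nu'\|\bar\nu)\ge\Phi(\nu)+2\omega^2 .
\]
So there are at most $1+1/(4\varsigma^2\omega^2)=O(\omega^{-4}\log(2k))$ rounds. To keep privacy unconditional, the algorithm stops with a default output if this number is exceeded or $\cK$ is empty.

\medskip\noindent\textbf{Sampling.} We use the perceptron covering argument (cf.~\cite{Zhang}). Fix $z_1,\dots,z_m,b\in\bB$ and start from $b'=0$. While $|\langle b-b',z_i\rangle|>\omega$ for some $i$, add $\pm\omega z_i$ to $b'$, with the sign of this inner product. Each step lowers $\|b-b'\|^2$ by more than $\omega^2$, so there are at most $\omega^{-2}$ steps. Hence, on any $m$ points, the class $\{f_u\}$ has a uniform $\omega$-cover of size $(2m+1)^{k/\omega^2}$. Symmetrization, Massart's lemma and McDiarmid's inequality bound the uniform deviation w.h.p.\ by $O(\omega+\sqrt{(k\omega^{-2}\log m+L)/m})=O(\omega)$.
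\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peel}(b)]
By \eqref{eq:spread}, it suffices to preserve every cost up to $O(\xi)(\cost_R(C)+|R|r^p)$. Let $V$ be the union of finite $\xi r$-nets of the kept cells of the ring. Round each point of $R$ to the net of its cell; this stays within the allowed error. Let $H=r/\xi$ and split
\[
\dist(x,C)^p=\mathrm{near}_C(x)+\mathrm{far}_C(x),\qquad \mathrm{near}_C(x)=\min\{\dist(x,C),H\}^p.
\]

Put $\alpha=\xi^{p+1}$ and $\omega=\alpha^2$. Random Fourier features~\cite[Claim~1]{RR} give a map $\phi$ from $U$ to the unit sphere of $\R^D$, with $D=\tO(d/\omega^2)$, such that
\[
\big|\langle\phi(x),\phi(c)\rangle-e^{-\|x-c\|^2/H^2}\big|\le\omega\qquad\text{for all }x,c\in U.
\]
Fix one such map. Let $\psi_0(s)=\max\{\alpha,(\ln(1/s))^{p/2}\}$ on $[1/e,1]$, extended by constants to $\R$. Where it is not constant, its derivative has absolute value $O(\psi_0^{1-2/p})=O(1/\alpha)$. Therefore
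\begin{equation}\label{eq:near}
\mathrm{near}_C(x)/H^p=\psi_0\big(\max_{c\in C}\langle\phi(c),\phi(x)\rangle\big)\pm O(\alpha).
\end{equation}

Let $\hat m$ be the total noisy count of the kept cells. Let $\cK$ consist of the distributions on $V$ that give mass $(1\pm3\xi)\hat n/\hat m$ to each cell, where $\hat n$ is its noisy count. It contains the empirical distribution of $R$. Apply Lemma~\ref{lem:synth} with $\psi=\Theta(\alpha)\psi_0$, and let $Y_j$ consist of $\hat m$ samples from the result. This requires only $m_0=\xi^{-O(1)}\tO(kd_*/\eps)$.

By \eqref{eq:near}, the averages of $\mathrm{near}_C$ over $R$ and over $Y_j$ differ by $O(\alpha H^p)=O(\xi r^p)$. As $|Y_j|=(1\pm\xi)|R|$, the two sums agree within the allowed error.

By a Chernoff bound and the choice of $g$, w.h.p.\ $R$ and $Y_j$ have the same number of points in each cell, up to a factor $1\pm O(\xi)$. Let $x,y$ lie in the same cell, so that $\|x-y\|\le2r$. Either $\mathrm{far}_C$ vanishes on both, or $\dist(x,C)\ge H/2$. In both cases $|\mathrm{far}_C(x)-\mathrm{far}_C(y)|\le O(\xi)\dist(x,C)^p$. Averaging over such pairs, the sums of $\mathrm{far}_C$ differ by $O(\xi)\cost_R(C)$.
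\end{proof}

\section{From DP Coreset to DP Consistent Clustering}

On inputs fixed in advance we could now run the algorithms of~\cite{FLNS,CJWZ} on the output stream. Those algorithms are randomized, so for adaptive inputs we use the following deterministic substitute, proved in Appendix~\ref{app:cons}.

\begin{lemma}[Deterministic Consistent Clustering]\label{lem:cons}
Suppose a deterministic offline algorithm finds solutions of cost at most $\rho\cdot\opt+1$, where $\rho=O(1)$. Let $W\ge\max\{k,2\}$. There is a deterministic online algorithm that, on every stream of pairs of total multiplicity at most $W$, is $k(\xi^{-1}\log W)^{O(1)}$-consistent and gives a $((1+O(\xi))\rho,O(1))$-approximation. Apart from one offline call per pair, its time is polynomial in $k,d,1/\xi,\log W$ and the number of pairs.
\end{lemma}

\begin{corollary}\label{cor:main}
There are $(\eps,\delta)$-DP online $(k,p)$-clustering algorithms that are always $k(\xi^{-1}\log n)^{O(1)}$-consistent and, with probability $1-\gamma$ against every adaptive adversary, give
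\begin{itemize}
\item[(a)] an $(O(1),\tO(kd_*/\eps))$-approximation in time $\tO(nd)+\Lambda^{O(1)}$ and space $\Lambda^{O(1)}$, with $\xi$ constant;
\item[(b)] a $(1+\xi,\xi^{-O(1)}\tO(kd_*/\eps))$-approximation.
\end{itemize}
\end{corollary}

\begin{proof}
Feed the stream of Theorem~\ref{thm:main} to Lemma~\ref{lem:cons} with $W=2n^2$, ignoring anything beyond this total. Use local search in (a) and an optimal solver in (b). This is post-processing, so it is private. For a $(\kappa,\beta)$-coreset stream we have $\opt_{\tX_{\le t}}\le\kappa\,\opt_{X_{\le t}}+\beta$, and hence
\[
\cost_{X_{\le t}}(C_t)\le\kappa\big(\cost_{\tX_{\le t}}(C_t)+\beta\big)\le(1+O(\xi))\kappa^2\rho\cdot\opt_{X_{\le t}}+O(\beta).
\]
Rescale $\xi$ in (b). The resource bounds in (a) hold because there are $\Lambda^{O(1)}$ pairs.
\end{proof}

\section{Hardness of Nearly Exact DP Coresets}

\begin{assumption}[Local Pseudorandom Generator]\label{as:prg}
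There are a constant $q$ and maps $\mathsf G:\{0,1\}^N\to\{0,1\}^{N\times N}$, one for each $N$, in which every output bit depends on $q$ input bits, such that polynomial-size circuits distinguish $\mathsf G(y)$, for uniform $y$, from a uniform matrix with only negligible advantage.
\end{assumption}

By self-composition, this follows from any pseudorandom generator in $\mathrm{NC}^0$ with output length $N^{1+\Omega(1)}$, an assumption used for example in~\cite{JLS}.

\begin{theorem}\label{thm:hard}
Under Assumption~\ref{as:prg}, for every $p\ge1$ and integer $c\ge1$ there is $\xi>0$ such that no polynomial-time offline $(1,n^{-2})$-DP algorithm outputs a $(1+\xi,\xi,(kd\log n)^c)$-semi-coreset with probability $2/3$ on every input of $n$ points. This holds even for $d=O(\log k)$.
\end{theorem}

\begin{proof}
Let $s=2c+2$. Hidden constants in this proof depend on $p,q,s$, but not on $\xi$ or $N$.

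\medskip\noindent\textbf{Records.} Write $\mathsf G(y)_{i,a}=P_{i,a}(y_{\Gamma_1(i,a)},\dots,y_{\Gamma_q(i,a)})$. For a \emph{message} $\mathbf i\in[N]^s$, let $y^0=y$, let $y^h$ be row $i_h$ of $\mathsf G(y^{h-1})$, and set $F_y(\mathbf i)=y^s_1$. This is the tree construction of~\cite{GGM} with constant depth. By a hybrid argument over its polynomially many applications of $\mathsf G$, the whole table of $F_y$ is pseudorandom.

The bit $F_y(\mathbf i)$ is computed by a complete $q$-ary formula with $s$ layers of gates. The gate computing $y^h_a$ has label $(i_h,a)$ and applies $P_{i_h,a}$. A \emph{record} consists of an arbitrary label in $[N]^2$ for each gate and one further bit, the \emph{tag}. It has $T=O(1)$ fields. Its message is read from the first coordinates of the leftmost gates. A record is \emph{valid} if:
\begin{itemize}
\item[(i)] gates in the same layer have equal first coordinates, and the $j$th child gate of a gate labeled $\sigma$ has second coordinate $\Gamma_j(\sigma)$;
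\item[(ii)] the root has second coordinate $1$, and the tag is the value of the formula, where a bottom gate labeled $\sigma$ reads the bits $y_{\Gamma_j(\sigma)}$.
\end{itemize}
Each message $\mathbf i$ has one valid record. Its tag is $F_y(\mathbf i)$, and its other fields do not depend on $y$.

Choose unit vectors in dimension $\Theta(\log N)$, one per symbol, with pairwise inner products at most $1/2$. Let $e_{t,\sigma}$ be the vector of symbol $\sigma$, scaled by $1/(2\sqrt T)$ and placed in the $t$th of $T$ blocks of coordinates. Identify a record $(\sigma_t)_t$ with the point $\sum_te_{t,\sigma_t}$ on the boundary of $U$. Let $k=TN^2+1$ and $n=N^{s-1}$, and let $X$ consist of $n$ valid records. For large $N$ we have $(kd\log n)^c\le\xi n$, so a semi-coreset $Y$ as in the statement satisfies
\begin{equation}\label{eq:hard}
|\cost_Y(C)-\cost_X(C)|=O(\xi n)\qquad\text{for all solutions }C.
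\end{equation}

\medskip\noindent\textbf{Rounding $Y$ to records.} For $b$ uniform on the boundary of $U$, we have $\mathbb E\|z-b\|^p=(\|z\|^2+1/4)^{p/2}\pm o(1)$, uniformly in $z\in U$ as $N\to\infty$. Averaging \eqref{eq:hard} over $C=\{b\}$ gives $|Y|=O(n)$. Subtracting $2^{p/2}$ times the costs of $C=\{0\}$ then gives
\[
\sum_{z\in Y}\Big((\|z\|^2+1/4)^{p/2}-(2\|z\|^2)^{p/2}\Big)=O(\xi n).
\]
Each summand is $\Omega(1/2-\|z\|)$. So we may push all points of $Y$ radially to the boundary and keep \eqref{eq:hard}. Now $C=\{0\}$ gives $|Y|=(1\pm O(\xi))n$.

Let $\hat z$ be the record maximizing $\langle z,\hat z\rangle$, which is found field by field. For $C_t=\{\sqrt\xi\,e_{t,\sigma}\}_\sigma$ and $\|z\|=1/2$, a Taylor expansion gives
\[
\sum_{t\le T}\dist(z,C_t)^p=2^{-p}\big(T-4p\sqrt\xi\,\langle z,\hat z\rangle\big)\pm O(\xi).
\]
By \eqref{eq:hard}, $\sum_{z\in Y}\langle z,\hat z\rangle=n/4\pm O(\sqrt\xi\,n)$, that is, $\sum_{z\in Y}\|z-\hat z\|^2=O(\sqrt\xi\,n)$. By Cauchy--Schwarz, the rounded multiset $\hat Y$ satisfies \eqref{eq:hard} with error $O(\xi^{1/4}n)$.

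\medskip\noindent\textbf{Most records in $\hat Y$ are valid.} A \emph{box} is a set of records of the form $\prod_tA_t$. Consider the solution $\{0\}\cup\{e_{t,\sigma}:\sigma\notin A_t\}$. The squared distance from a record to it is $1/4$ inside the box and $1/4-1/(4T)$ outside. Hence every box that misses $X$ contains $O(\xi^{1/4}n)$ points of $\hat Y$.

Condition (ii) depends on each field through $O(1)$ bits, so the records violating it form $O(1)$ boxes, all of which miss $X$. Condition (i) consists of $O(1)$ equations $\pi(\sigma_t)=\pi'(\sigma_{t'})$ with values in $[N]$. For a uniformly random $A\subseteq[N]$, the box $\{\pi(\sigma_t)\in A,\ \pi'(\sigma_{t'})\notin A\}$ misses $X$ and contains each violating record with probability $1/4$. So $\hat Y$ has $O(\xi^{1/4}n)$ invalid records. Choose $\xi$ so that they form at most a tenth of $\hat Y$.

\medskip\noindent\textbf{The distinguisher.} Given a table of $N^s$ bits, draw $n$ independent uniform messages and build their records, taking the tags from the table. Run the supposed algorithm, round its output, and pick a uniform record of $\hat Y$. Accept if its message is none of the $n$ input messages and its tag agrees with the table.

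For a uniform table the acceptance probability is at most $1/2$. For the table of $F_y$, the chosen record is valid with probability at least $\frac23\cdot\frac9{10}=0.6$. If the $j$th input were removed, the chosen message would equal the $j$th message with probability at most $N^{-s}$. By privacy and a union bound, it equals some input message with probability at most $n(eN^{-s}+n^{-2})=o(1)$. We therefore accept with probability at least $0.6-o(1)$, contradicting Assumption~\ref{as:prg}.
\end{proof}

\section{Conclusion and Open Questions}

A private append-only stream can be a true coreset of an adaptively chosen input, with additive error nearly optimal in $k$ and $d$. A constant factor costs nearly linear time on long streams. Factor $1+o(1)$ is possible, but under Assumption~\ref{as:prg} not in polynomial time. Several questions remain.
\begin{itemize}
\item \textbf{The Best Efficient Factor.} What is the least $\kappa$ attainable in polynomial time with error $\tO(k\sqrt d/\eps)$? Our lower bound is close to one and our upper bound is large.
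\item \textbf{Practicality.} We have not optimized the logarithmic factors or the polynomial in $\Lambda$, and we do not expect the algorithms to be practical as stated.
\item \textbf{Weaker Assumptions.} Does Theorem~\ref{thm:hard} follow from one-way functions alone?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AACH} J.~D. Andersson, B.~Aryanfard, A.~Chaturvedi, M.~Henzinger. Differentially private fully-dynamic $(k,z)$-clustering with near-optimal additive error. arXiv:2612.43976.
\bibitem{BMS} R.~Bassily, M.~Mohri, A.~T. Suresh. Differentially private learning with margin guarantees. NeurIPS 2022.
\bibitem{BST} R.~Bassily, A.~Smith, A.~Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. FOCS 2014.
\bibitem{BDKU} S.~Biswas, Y.~Dong, G.~Kamath, J.~Ullman. CoinPress: practical private mean and covariance estimation. NeurIPS 2020.
\bibitem{BHM} V.~Braverman, A.~Hassidim, Y.~Matias, M.~Schain, S.~Silwal, S.~Zhou. Adversarial robustness of streaming algorithms through importance sampling. NeurIPS 2021.
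\bibitem{CJWZ} T-H.~H. Chan, S.~H.-C. Jiang, T.~Wu, M.~Zhao. Online clustering with nearly optimal consistency. ICLR 2025.
\bibitem{Chan} T.~M. Chan. Approximate nearest neighbor queries revisited. Discrete Comput. Geom., 1998.
\bibitem{Chen} K.~Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. SIAM J. Comput., 2009.
\bibitem{CDG} E.~Cohen, V.~Doroshenko, B.~Ghazi, P.~Kamath, A.~Knop, R.~Kumar, E.~Leeman, P.~Manurangsi, A.~Sealfon, M.~Swanberg. Online differentially private consistent clustering. arXiv:2608.27896.
\bibitem{CGMS} E.~Cohen, E.~Gribelyuk, P.~Manurangsi, U.~Stemmer. Tight bounds on the cost of adaptivity for the Meyerson sketch. arXiv:2609.06669.
\bibitem{CWZ} V.~Cohen-Addad, D.~P. Woodruff, S.~Zhou. Streaming Euclidean $k$-median and $k$-means with $o(\log n)$ space. FOCS 2023.
\bibitem{Csi} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. Ann. Probab., 1975.
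\bibitem{DHS} M.~Dupr\'e la Tour, M.~Henzinger, D.~Saulpic. Making old things new: a unified algorithm for differentially private clustering. ICML 2024.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, A.~Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem{DR} C.~Dwork, A.~Roth. The algorithmic foundations of differential privacy. Found. Trends Theor. Comput. Sci., 2014.
\bibitem{EMZ} A.~Epasto, T.~Mukherjee, P.~Zhong. Differentially private clustering in data streams. arXiv:2307.07449.
\bibitem{FFKN} D.~Feldman, A.~Fiat, H.~Kaplan, K.~Nissim. Private coresets. STOC 2009.
\bibitem{FLNS} H.~Fichtenberger, S.~Lattanzi, A.~Norouzi-Fard, O.~Svensson. Consistent $k$-clustering for general metrics. SODA 2021.
\bibitem{GGK} B.~Ghazi, C.~Guzm\'an, P.~Kamath, A.~Knop, R.~Kumar, P.~Manurangsi. Computational hardness of private coreset. arXiv:2602.17488.
\bibitem{GKKMS} B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, A.~Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. ICML 2024.
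\bibitem{GGM} O.~Goldreich, S.~Goldwasser, S.~Micali. How to construct random functions. J. ACM, 1986.
\bibitem{GRU} A.~Gupta, A.~Roth, J.~Ullman. Iterative constructions and private data release. TCC 2012.
\bibitem{GT} A.~Gupta, K.~Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554.
\bibitem{HR} M.~Hardt, G.~N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
\bibitem{HM} S.~Har-Peled, S.~Mazumdar. On coresets for $k$-means and $k$-median clustering. STOC 2004.
\bibitem{JLS} A.~Jain, H.~Lin, A.~Sahai. Indistinguishability obfuscation from well-founded assumptions. STOC 2021.
\bibitem{KOV} P.~Kairouz, S.~Oh, P.~Viswanath. The composition theorem for differential privacy. ICML 2015.
\bibitem{LV} S.~Lattanzi, S.~Vassilvitskii. Consistent $k$-clustering. ICML 2017.
\bibitem{MP} R.~R. Mettu, C.~G. Plaxton. The online median problem. FOCS 2000.
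\bibitem{NCX} H.~L. Nguyen, A.~Chaturvedi, E.~Z. Xu. Differentially private $k$-means via exponential mechanism and max cover. AAAI 2021.
\bibitem{PTU} N.~Peter, E.~Tsfadia, J.~Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. COLT 2024.
\bibitem{RR} A.~Rahimi, B.~Recht. Random features for large-scale kernel machines. NIPS 2007.
\bibitem{Zhang} T.~Zhang. Covering number bounds of certain regularized linear function classes. JMLR, 2002.
\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:main}}

\subsection{Importance Scores: Proof of Lemma~\ref{lem:sens}}\label{app:sens}

\paragraph{Part (i).} This is the usual bound on total online sensitivity (cf.~\cite{CWZ}). Split time into $O(\log n)$ intervals, on each of which $\opt_{X_{\le t}}+1\in[T,2T)$ for some $T$. Fix an optimal clustering at the end of an interval. Suppose $x_t$ arrives in the interval and is the $i$th point of the cluster with center $c$. Averaging over the first $i$ points of this cluster gives $\dist(c,C)^p=O(T+\cost_{X_{\le t}}(C))/i$. Hence $\sigma_{X_{\le t}}(x_t)=O(\|x_t-c\|^p/T+1/i)$, and the interval contributes $O(k\log n)$.

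\paragraph{Part (ii).} If $Y$ is empty, return $1$; this is valid since some point of $U$ is at distance at least $1/2$ from $x$. Otherwise let $T$ be one plus the cost of a local search solution. Then $T=\Theta(\opt_Y+1)$ and $T\le2|Y|$. If a nonempty $Q\subseteq Y$ lies in $\cB(x,r)$, averaging over $Q$ gives
\begin{equation}\label{eq:sensup}
\sigma_Y(x)=O(r^p/T+1/|Q|).
\end{equation}

Let $s=\inf_{r\ge0}(r^p/T+1/|Y\cap\cB(x,r)|)$. We show that $\sigma_Y(x)=\Omega(s)$. Taking $r=1$ shows $s\le3/T$. Now fix $r\le1$ by $r^p=sT/3$; then $|Y\cap\cB(x,r)|\le3/(2s)$. In an optimal solution, move all centers within distance $r/2$ of $x$ to a point of $U$ at distance exactly $r/2$ from $x$. Each moves by at most $r$. The points of $Y$ in $\cB(x,r)$ now cost $O(T+r^p/s)=O(T)$ in total, and the distances of the others at most triple. The new solution has cost $O(T)$ and distance at least $r/2$ from $x$, so $\sigma_Y(x)=\Omega(r^p/T)=\Omega(s)$.

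As $s\ge1/|Y|$, restricting the infimum to powers of two $r\in[1/(2|Y|),1]$ loses a constant factor. For each such $r$ we use the shifted grids of Chan~\cite{Chan}. Take $d+1$ grids of side $3(d+1)r$, the $i$th shifted by $3ir$ in every coordinate, and store the counts of their nonempty cubes in sorted order. Each coordinate of $x$ is within $r$ of a wall in at most one grid. So in time $O(d)$ we find a grid with a cube containing $\cB(x,r)$, and a binary search gives the count of that cube. The cube has diameter $\Delta=O(d^{3/2}r)$. Return a large constant times the minimum over $r$ of $\Delta^p/T+1/\text{count}$. This is at least $\sigma_Y(x)$ by \eqref{eq:sensup}, and at most $O(d^{3p/2})s$.\qed

\subsection{Dense Ball Algorithm: Proof of Lemma~\ref{lem:dense}}\label{app:dense}

We combine covering by grid balls in low dimension~\cite{NCX}, subsampling of an algorithm with one-sided privacy~\cite{GKKMS}, and iterated clipped means~\cite{BDKU}. The first two also appear in~\cite{AACH}.

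For each of the $O(L)$ radii $r$ we make $O(L)$ independent runs, each with budget $(\eps_1,\delta_1)=(\eps,\delta)/O(L^2)$. The set $A$ consists of the origin and all centers found. Let $q=\eps_1/5$ and $m=q\tau/4$. A suitable $\tau_0$ makes $m$ exceed $d_*$ times any required power of $L$. One run is as follows.
\begin{enumerate}
\item Keep each point of $S$ independently with probability $q$, obtaining $S'$.
\item Draw a random sign Johnson--Lindenstrauss matrix $\Pi$ with $h=O(\log N)$ rows. Let $\cN(x)$ be the set of points of $(r/\sqrt h)\mathbb Z^h$ within distance $3r$ of $\Pi x$. By a volume bound, $|\cN(x)|\le2^{O(h)}$. Hash the lattice points pairwise independently into $K=N^{O(1)}$ buckets.
\item For $i=1,\dots,K$, let $Q_i$ consist of the points $x\in S'$ not yet taken for which some point of $\cN(x)$ hashes to $i$. With probability $\min\{1,2^{|Q_i|-2m}\}$, \emph{take} $Q_i$.
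\item For each taken group $Q$, start at $z=0$. For $\varrho=1,1/2,\dots,r$, clip the vectors $x-z$, $x\in Q$, to norm $13\varrho$, and add to $z$ a noisy version of their sum divided by $\max\{|Q|,m\}$. These steps share a budget of $(1,\delta_1)$. Output the projection of $z$ onto $U$.
\end{enumerate}
This takes time $(NdL)^{O(1)}$.

\paragraph{Privacy.} Fix $\Pi$ and the hash function, and consider adding a point $x$ to $S'$. Along a fixed sequence of decisions in step 3, no decision against taking a group becomes more likely. At most one taken group contains $x$, and the probability of taking it at most doubles. Given the decisions, step 4 is $(1,\delta_1)$-DP. So the probability of any event rises from $\pi$ to at most $2e\pi+2\delta_1$. Including step 1, the output laws satisfy
\[
(1-q)P_S(E)\le P_{S\cup\{x\}}(E)\le(1-q+2eq)P_S(E)+2q\delta_1 .
\]
Hence the run is $(\eps_1,\delta_1)$-DP.

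\paragraph{Size.} Except with probability $K2^{-m}$, every taken group has at least $m$ points. W.h.p.\ $|S'|\le2qN$. So a run outputs at most $8N/\tau$ centers.

\paragraph{Coverage.} With probability at least $1/2$, the map $\Pi$ preserves all distances in $S$ within a factor of two, and the hash function is injective on $\bigcup_{x\in S}\cN(x)$. W.h.p.\ some run for each radius has both properties; consider that run. Each group projects into a ball of radius $3r$, so it has diameter at most $12r$.

In step 4, suppose $z$ is within $\varrho$ of the mean of $Q$, as it is initially. Then no vector is clipped, and the next $z$ is the mean plus noise of norm $\tO(d_*\varrho/m)\le\varrho/2$. So the center is within $r$ of the mean, and within $13r$ of every point of $Q$.

Let $x\in S$ have $|S\cap\cB(x,r)|\ge\tau$. W.h.p.\ at least $2m$ of these points lie in $S'$. A lattice point within $r/2$ of $\Pi x$ belongs to $\cN(y)$ for each such point $y$. When its bucket is reached, either one of these points has already been taken, or the group is taken with probability one. In both cases $\dist(x,A)\le r+13r$.\qed

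\section{Deterministic Consistent Clustering: Proof of Lemma~\ref{lem:cons}}\label{app:cons}

We follow the plan of~\cite{FLNS,CJWZ}: most centers of a good solution are nearly forced, and if many are not, some can be freed to serve new points. We locate the forced centers using heavy balls in the style of Mettu and Plaxton~\cite{MP}.

Let $Y$ be the current multiset, $\alpha=3/\xi$ and $\theta=\xi/(\alpha^p\log_2W)$. At the start of a \emph{phase}, let $T$ be twice the cost of the offline solution, plus two. A new phase starts when the offline cost exceeds $T$. There are $O(\log W)$ phases, and within each we have $\opt_Y\le T\le2\rho\,\opt_Y+4$. Everything below is rebuilt in each phase.

\paragraph{Heavy Balls.} A \emph{level} is a number $\lambda=2^jT/k$ with $j\ge0$ an integer. A ball $(x,r)$, with $x\in Y$ and $r\in\{1,1/4,1/16,\dots\}$, is \emph{$\lambda$-heavy} if $|Y\cap\cB(x,r)|\,r^p\ge\lambda$. Only $O(\log W)$ levels and radii admit heavy balls. For $r\le R$, call $(x,r)$ and $(y,R)$ \emph{far} if $\|x-y\|>\alpha(R+2r)$.

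For each level we keep a family $\cF_\lambda$ of pairwise far $\lambda$-heavy balls. While some $\lambda$-heavy $(x,r)$ is far from all members of radius at most $r$, insert it and remove the members that are not far from it. At most one member is removed. Indeed, two such members, with radii $4r\le R\le R'$, would be at distance at most $\alpha(R+R'+4r)\le\alpha(R'+2R)$. So $|\cF_\lambda|$ never decreases, and a member is only replaced by a smaller ball.

A solution $C$ \emph{misses} a member $(y,R)$ if $\dist(y,C)>2R$. The points in that ball then cost at least $\lambda$. The enlarged balls $\cB(y,\alpha R)$ are disjoint, so $C$ misses at most $\cost_Y(C)/\lambda$ members. In particular $|\cF_\lambda|\le k+T/\lambda\le2k$, and each family has $O(k\log W)$ insertions in the phase.

Let $A_\lambda$ consist of the origin and the centers of the balls in $\cF_\lambda$. For every nonempty $P\subseteq Y$ and $c\in U$,
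\begin{equation}\label{eq:cover}
|P|\cdot\dist(c,A_\lambda)^p=O(\alpha^p)\,(\cost_P(\{c\})+\lambda).
\end{equation}
To see this, let $r_0^p=2^{p+1}(\cost_P(\{c\})+\lambda)/|P|$. The bound is trivial if $r_0>1$. Otherwise choose an allowed radius $r\in[r_0,4r_0)$. At least half of $P$ is within $r_0/2$ of $c$, so $(x,r)$ is $\lambda$-heavy for any $x$ in that half. Some member of radius at most $r$ is not far from it, and its center is within $3\alpha r$ of $x$. This gives \eqref{eq:cover}.

\paragraph{Base Centers.} For each member $(y,R)$, let $Q=Y\cap\cB(y,R/\xi)$. Its \emph{base center} minimizes the cost of $Q$ over single centers in $U\cap\cB(y,2R)$, up to an additive $\xi T/k$. This is a convex program. We solve it when the member is inserted and whenever $|Q|$ has grown by a factor $1+\theta$. Over all levels, base centers change $O(k\theta^{-1}\log^3W)$ times in the phase.

\paragraph{Anchors.} After updating the families, attach each arriving point to its nearest \emph{anchor} in $A_{T/k}$. Points from earlier phases are attached when the phase starts. The attachment cost of a point is the $p$th power of its distance to its anchor.

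Take an optimal clustering at the last step of the phase, and apply \eqref{eq:cover} to the first $i$ points of a cluster when its $i$th point is attached. Summing over $i$ and the clusters bounds the total attachment cost by $O(\alpha^pT\log W)=O(\xi T/\theta)$. An \emph{event} occurs at an anchor when the number of points attached to it reaches or passes a new power of $1+\theta$, starting with $1$. There are $O(k\theta^{-1}\log^2W)$ events in the phase.

\paragraph{Starting an Epoch.} A phase is divided into \emph{epochs}. At the start of an epoch, let $\lambda$ be the largest level with $|\cF_\lambda|\ge k-T/\lambda$. The lowest level qualifies. During a phase, $\lambda$ never decreases and takes $O(\log W)$ values. Put $\ell=T/\lambda$ and $s=\lfloor\theta\ell\rfloor$. Take the offline solution, with exactly $k$ centers, and modify it in two steps.

First we delete $s$ centers. Suppose $s\ge1$, so that $\ell\ge1/\theta$. For each point of $A_{2\lambda}$, mark its nearest center. By the choice of $\lambda$ we have $|A_{2\lambda}|<k-\ell/2+1$, so at least $\ell/4\ge s$ centers are unmarked. Delete the $s$ unmarked centers with the cheapest clusters. These clusters cost at most $4\theta T$ together. A deleted center $c$ has a marked center within $2\dist(c,A_{2\lambda})$. By \eqref{eq:cover}, the cost grows by $O(\alpha^p)(\theta T+s\lambda)=O(\xi T)$.

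Second, call $(y,R)\in\cF_\lambda$ \emph{clean} if it is not missed and $\cB(y,\alpha R)$ contains exactly one center. The solution costs $O(T)$, so at least $k-O(\ell)$ members are not missed. As there are at most $k$ centers, $k-O(\ell)$ members are clean. In each clean member we replace the center $c$ by the base center $b$.

This adds $O(\xi T)$ to the cost, as follows. Every point of $Q$ is served by $c$, since $R/\xi+2R\le\alpha R-R/\xi$. A point $x\notin Q$ served by $c$ has $\|b-c\|\le4R\le8\xi\|x-c\|$, so its cost grows by a factor $1+O(\xi)$. Let $Q_0\subseteq Q$ be the multiset for which $b$ was computed. Then $\cost_{Q_0}(\{b\})\le\cost_{Q_0}(\{c\})+\xi T/k$, and hence
\[
|Q_0|\,\|b-c\|^p=O(\cost_Q(\{c\})+\xi T/k).
\]
Each of the at most $\theta|Q_0|$ other points $x\in Q$ costs at most $(1+\xi)\|x-c\|^p+O(\xi^{1-p})\|b-c\|^p$. Since $\theta\le\xi^p$, we get $\cost_Q(\{b\})\le(1+O(\xi))\cost_Q(\{c\})+O(\xi T/k)$. Summing over the clean members proves the claim.

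\paragraph{During an Epoch.} At each event we open its anchor as a center. If an arrival would bring the epoch above $s$ events, or above attachment cost $\xi T$, we instead start a new epoch on the multiset that includes this arrival. So there are never more than $k$ centers.

Let $C$ be the current solution and $a(x)$ the anchor of $x$. New points whose anchors are open cost at most $\xi T$. Any other anchor has at most $\theta$ times as many new points as old ones. The remaining new points therefore cost
\[
O(\xi T)+O(\theta)\sum_{x\text{ old}}\dist(a(x),C)^p=O(\xi T)+O(\theta)\,(\xi T/\theta+T)=O(\xi T).
\]
Since $\opt_Y$ never decreases, the cost is always at most $\rho\,\opt_Y+1+O(\xi T)=(1+O(\xi))\rho\,\opt_Y+O(1)$.

\paragraph{Consistency.} Within epochs, each event opens at most one center. We charge $k$ for the first epoch, for each epoch at which $\lambda$ changes, and for each epoch started because of attachment cost. There are $O(\log W+1/\theta)$ of these.

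Any other epoch follows $s+1\ge\theta\ell$ events and has the same level as its predecessor. Each of the two starting solutions differs in $O(\ell)$ points from the base centers of $\cF_\lambda$ at its own time. So the new epoch opens $O(\ell)$ centers, which is $O(1/\theta)$ per event, plus at most one for each intervening change of a base center. The total over all phases is $k(\theta^{-1}\log W)^{O(1)}=k(\xi^{-1}\log W)^{O(1)}$.

To output exactly $k$ centers, start from $k$ arbitrary points and discard an unused center only when a new one is opened. This adds at most $k$ to the total. All steps take polynomial time.\qed

\end{document}
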